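\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Conjugacy separability of even Coxeter groups]{On conjugacy separability of even Coxeter groups: a proof via root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caprace and Minasyan showed that an even Coxeter group is conjugacy separable if its diagram has no $(4,4,2)$-triangles. We give a short proof which uses only basic properties of root systems and the conjugacy separability of virtually polycyclic groups. The argument makes no use of the condition on triangles, so it applies to every even Coxeter group of finite rank.
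\end{abstract}
\maketitle

\section{Introduction}

A group $G$ is called \textbf{conjugacy separable} if any two elements that become conjugate in every finite quotient of $G$ are already conjugate in $G$. By compactness, two elements are conjugate in every finite quotient exactly when they are conjugate in the profinite completion $\wh G$. Virtually polycyclic groups are conjugacy separable (Remeslennikov \cite{Rem}, Formanek \cite{For}), and so are the finite index subgroups of right-angled Artin groups (Minasyan \cite{Min}).

We consider a \textbf{Coxeter group}
\[
W=\la S \mid (st)^{m_{st}}=1 \text{ whenever } m_{st}\neq\infty\ra
\]
of finite \textbf{rank} $n=|S|$, where $m_{ss}=1$ and $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$ for $s\ne t$. It is \textbf{even} if each $m_{st}$ with $s\neq t$ is even or infinite. A conjugate of a subgroup $W_I=\la I\ra$, $I\subseteq S$, is called \textbf{parabolic}, and an element lying in no proper parabolic subgroup is called \textbf{essential}.

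Caprace and Minasyan \cite[Theorem 1.2]{CM} proved that an even Coxeter group is conjugacy separable provided that no three generators span a triangle with labels $4,4,2$. This hypothesis ensures, by Caprace and M\"uhlherr \cite{CMu}, that $W$ acts cocompactly on the cube complex of Niblo and Reeves \cite{NR}. The theory of Haglund and Wise \cite{HW1,HW2} and the main theorem of \cite{Min} then give a finite index subgroup of $W$ all of whose finite index subgroups are conjugacy separable. To return to $W$, they combine a criterion of Chagas and Zalesskii \cite{CZ} with Krammer's theorem on centralisers \cite{Kra} and the separability of virtually cyclic subgroups.

The purpose of this note is to give a direct proof that needs none of these results. It yields the following statement, which contains \cite[Theorem 1.2]{CM}.

\begin{thm}\label{thm:main}
Every even Coxeter group of finite rank is conjugacy separable.
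\end{thm}

The main case is that of essential elements $x,y$ in an irreducible non-affine group, with $\gamma x\gamma^{-1}=y$ for some $\gamma\in\wh W$. We let $\gamma$ act on the completion of the root system. A count modulo $2$ shows that, after multiplication by a profinite power of $y$, the element $\gamma$ takes some root to a root (Lemma~\ref{lem:parity}). Since $\gamma$ preserves inner products, this forces it to permute the whole root system, and then it differs from an element of $W$ by a symmetry of the diagram (Proposition~\ref{prop:ess}). Evenness enters only at the end, to exclude such symmetries and to deal with non-essential elements.

The division into essential and non-essential elements, and the treatment of the latter by retractions, are taken from \cite{CM}. Odd roots were introduced by Krammer, and Lemmas~\ref{lem:power} and~\ref{lem:gen} are essentially his (see \cite[Corollary 5.8.7]{Kra} and \cite[\S2]{Par}). Lemma~\ref{lem:cone}(ii) belongs to the theory of the imaginary cone \cite{Dye,Fu}. Lemma~\ref{lem:key} is a linear counterpart of the rank-one behaviour of essential elements \cite{Kra,CF}, and its proof opens with a congruence trick going back to Millson \cite{Mil}. Lemma~\ref{lem:parity} counts walls modulo a finite index subgroup, a simple form of the labelling used in \cite{HW2}. The last step of Proposition~\ref{prop:ess} is a case of the theorem of Howlett, Rowley and Taylor on root bases \cite{HRT}. We prove all of these statements in the form needed. The only results we quote are Theorem~\ref{thm:poly}, which is also used in \cite{CM}, the Perron--Frobenius theorem, and the textbook facts (F1)--(F4) of Section~\ref{sec:roots}.

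\section{A criterion for a profinite exponent to be an integer}

\begin{thm}[\cite{Rem,For}]\label{thm:poly}
Virtually polycyclic groups are conjugacy separable.
\end{thm}

Let $M$ be a finitely generated abelian group, viewed as a subgroup of $\wh M=\varprojlim M/qM$. An automorphism $\sigma$ of $M$ has finite order on each $M/qM$, so $\sigma^\mu$ is defined on $\wh M$ for every $\mu\in\wh\Z$. The following consequence of Theorem~\ref{thm:poly} is a version of Chevalley's theorem on units \cite{Che}.

\begin{lem}\label{lem:int}
Suppose that $u\in M$ has infinite $\la\sigma\ra$-orbit. If $\mu\in\wh\Z$ and $\sigma^\mu u\in M$, then $\mu\in\Z$.
\end{lem}

\begin{proof}
Put $v=\sigma^\mu u$. Given $q\geq1$, choose $k\in\Z$ with $\mu\in k+q\wh\Z$. Modulo any subgroup $pM$, $p\ge1$, the element $v$ lies in the $\la\sigma^q\ra$-orbit of $\sigma^ku$. Thus $v$ and $\sigma^ku$ are conjugate in every finite quotient of the polycyclic group $M\rtimes\la\sigma^q\ra$, and hence in that group. So $v=\sigma^hu$ for an integer $h\equiv\mu \pmod q$. As the orbit is infinite, $h$ does not depend on $q$. Therefore $\mu=h$.
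\end{proof}

\section{Roots and essential elements in Coxeter groups}\label{sec:roots}

In this section $W$ need not be even. Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$ and symmetric bilinear form $\la\alpha_s,\alpha_t\ra=-2\cos(\pi/m_{st})$, where $\pi/\infty=0$. The group $W$ acts on $V$ by $sv=v-\la v,\alpha_s\ra\alpha_s$, preserving the form. The elements of $\Phi=\{w\alpha_s\mid w\in W,\ s\in S\}$ are the \textbf{roots}, and the $\alpha_s$ are the \textbf{simple} roots. The reflection in $\theta=w\alpha_s$ is $r_\theta=wsw^{-1}$.

We write $v\geq0$ if all coordinates of $v$ are non-negative, $\hgt(v)$ for their sum, and $V_I$ for the span of the $\alpha_s$ with $s\in I$. Put $\Phi^+=\{\theta\in\Phi\mid\theta\ge0\}$, and let
\[
D(w)=\Phi^+\mathbin{\triangle}w\Phi^+
\]
be the set of roots $\theta$ such that $\theta$ and $w^{-1}\theta$ have opposite signs. ``Almost all'' means all but finitely many. We use the following standard facts.
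\begin{enumerate}[(F1)]
\item The action on $V$ is faithful, and $\Phi=\Phi^+\sqcup-\Phi^+$. If $w=s_1\cdots s_l$ is a reduced word, then the roots $\theta_i=s_1\cdots s_{i-1}\alpha_{s_i}$ are positive and distinct, and $D(w)=\{\pm\theta_1,\dots,\pm\theta_l\}$. Each $W_I$ is a Coxeter group with generating set $I$ \cite[\S\S5.3--5.7]{Hum}.
\item If $f\in V^*$ is non-negative on $\Phi^+$, then its stabiliser is $W_I$, where $I=\{s\mid f(\alpha_s)=0\}$ \cite[\S5.13]{Hum}.
\item On pairs of roots, the form takes only finitely many values in the interval $(-2,2)$ \cite[\S4.5]{BB}.
\item If $W$ is irreducible and the form is positive semidefinite, then $W$ is finite or affine, hence virtually abelian \cite[\S\S6.4--6.5]{Hum}.
\end{enumerate}
Here \textbf{irreducible} means that the graph on $S$ joining $s$ to $t$ when $\la\alpha_s,\alpha_t\ra<0$ is connected. We call $W$ \textbf{indefinite} if it is irreducible and the form is not positive semidefinite.

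Let $\cO$ be the ring generated by the algebraic integers $\la\alpha_s,\alpha_t\ra$. Then $L=\bigoplus_s\cO\alpha_s$ is a $W$-invariant free abelian group of finite rank, $\Phi\subset L$, and $\la L,L\ra\subseteq\cO$. In particular $W$ is residually finite.

The \textbf{Tits cone} $U$ is the $W$-invariant convex cone of those $f\in V^*$ that are non-negative on almost all positive roots. Every $f\in U$ has a translate that is non-negative on $\Phi^+$: if $f(\alpha_s)<0$, then $sf$ is negative on fewer positive roots than $f$. So, by (F2), an element is essential if and only if it fixes no non-zero point of $U$.

We also need the cone
\[
K=\{v\in V\mid v\geq0 \text{ and } \la v,\alpha_s\ra\leq0 \text{ for all } s\in S\}.
\]
In the notation of (F1), telescoping gives
\begin{equation}\label{eq:tel}
wv=v-\sum_{i=1}^l\la v,\alpha_{s_i}\ra\,\theta_i .
\end{equation}
Hence $wv\geq v$ for $v\in K$ and $w\in W$. In particular all vectors of $WK$ are $\geq0$.

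\begin{lem}\label{lem:cone}
\begin{enumerate}[(i)]
\item There are only finitely many positive roots below any given height.
\item If $\alpha,\beta\in\Phi$ and $\la\alpha,\beta\ra\leq-2$, then $\alpha+\beta\in\pm WK$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By (F3), the positive inner products of roots are bounded below by some $\epsilon>0$. If $\theta\in\Phi^+$ is not simple, then $\la\theta,\theta\ra=2$ shows that $\la\theta,\alpha_s\ra>0$ for some $s$. The root $s\theta$ is then positive, of height at most $\hgt(\theta)-\epsilon$. So $\theta$ is obtained from a simple root by applying at most $\hgt(\theta)/\epsilon$ generators.

(ii) We may assume that $\alpha=\alpha_t$ is simple and $\beta\neq-\alpha$. If $\beta$ is negative, replace $(\alpha,\beta)$ by $(-t\alpha,-t\beta)$. Now both roots are positive. By (i) we may assume that $\hgt(\alpha+\beta)$ is least among all translates of the pair that consist of positive roots. Suppose $\la\alpha+\beta,\alpha_s\ra>0$ for some $s$. Then $\alpha_s\neq\alpha,\beta$, because $\alpha+\beta$ has inner product $2+\la\alpha,\beta\ra\leq0$ with both. So $(s\alpha,s\beta)$ is a positive pair of smaller height, a contradiction. Thus $\alpha+\beta\in K$.
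\end{proof}

\begin{lem}\label{lem:power}
If $W$ is indefinite and $x\in W$ is essential, then so is $x^d$ for every $d\geq1$. In particular $x$ has infinite order.
\end{lem}

\begin{proof}
The least eigenvalue of the matrix $(\la\alpha_s,\alpha_t\ra)$ is negative, and by the Perron--Frobenius theorem it has an eigenvector $v$ with positive coordinates. Then $v\in K$, so $wv\geq v$ for all $w$, and therefore every non-zero point of $U$ is positive on $v$. If $x^d$ fixed such a point $f$, then $x$ would fix the non-zero point $f+xf+\dots+x^{d-1}f$ of $U$.
\end{proof}

Given $x\in W$, a root $\alpha$ is called \textbf{$x$-odd} if $x^k\alpha$ has one sign for all $k\gg0$ and the opposite sign for all $k\ll0$. Such a root has infinite $\la x\ra$-orbit. The finite set $D(x)$ marks the places where the sign changes along the $\la x\ra$-orbits, and a finite orbit has an even number of sign changes. Hence
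\begin{equation}\label{eq:odd}
\alpha \text{ is $x$-odd}\iff |D(x)\cap\la x\ra\alpha| \text{ is odd}.
\end{equation}

\begin{lem}\label{lem:key}
Let $W$ be indefinite, let $x\in W$ be essential and let $\alpha$ be an $x$-odd root. There is $m\geq1$ such that, for every positive multiple $k$ of $m$, the vector $u=\alpha-x^k\alpha$ has the following properties:
\begin{enumerate}[(a)]
\item $u\notin wV_I$ for all $w\in W$ and $I\subsetneq S$;
\item $\la u,\theta\ra$ is non-zero and of one and the same sign for almost all $\theta\in\Phi^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $q\geq1$ so that none of the values in (F3) is congruent to $2$ modulo $q\cO$, and choose $d\geq1$ so that $z=x^d$ acts trivially on $L/qL$. Then $|\la\alpha,z^j\alpha\ra|\geq2$ for all $j$. Since $\alpha$ is $x$-odd, the vector $\alpha+z^j\alpha$ has both a positive and a negative translate under $\la z\ra$, so it is not in $\pm WK$. By Lemma~\ref{lem:cone}(ii) we therefore have $\la\alpha,z^j\alpha\ra\geq2$, and by the same lemma $\alpha-z^j\alpha\in\pm WK$.

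Changing the sign of $\alpha$ if necessary, assume that $v=\alpha-z\alpha\in WK$. Put $m=dn$. For $k=dj$ with $j\geq n$ we have
\[
0\neq u=v+zv+\dots+z^{j-1}v,
\]
and each summand is $\geq0$. Hence $u\in WK$. Properties (a) and (b) are invariant under $W$, so after conjugating we may assume that $u\in K$.

Let $I$ be the set of $s\in S$ for which the coordinate $u_s$ of $u$ is positive. The vectors $v,zv,\dots,z^{n-1}v$ lie in $V_I$. By the Cayley--Hamilton theorem so do all $z^iv$ with $i\geq0$, and thus $zu\in V_I$. Suppose that $I\neq S$. By irreducibility there is $s\notin I$ with $\la u,\alpha_s\ra<0$. As $z$ is essential (Lemma~\ref{lem:power}), the letter $s$ occurs in a reduced word for $z$, and at its first occurrence the root $\theta_i$ has $\alpha_s$-coordinate $1$. By \eqref{eq:tel}, the $\alpha_s$-coordinate of $zu$ is positive, a contradiction. So $I=S$, and (a) follows from the inequality $wu\geq u$.

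Let $J=\{s\mid\la u,\alpha_s\ra=0\}$. Every positive root $\theta\notin V_J$ satisfies $\la u,\theta\ra<0$. For $p=\sum_s c_su_s\alpha_s$ one has the identity
\[
\la p,p\ra=\sum_s c_s^2u_s\la u,\alpha_s\ra-\frac12\sum_{s\neq t}(c_s-c_t)^2u_su_t\la\alpha_s,\alpha_t\ra .
\]
If $p\in V_J$, the first sum vanishes. So $\la p,p\ra\geq0$, with equality only if all the $c_s$, $s\in S$, are equal. Since $W$ is indefinite, it follows that $J\neq S$, and then that the form is positive definite on $V_J$. The roots in $V_J$ therefore have bounded height, and by Lemma~\ref{lem:cone}(i) they are finite in number. This proves (b).
\end{proof}

\begin{lem}\label{lem:gen}
Let $W$ be indefinite and let $x\in W$ be essential. Then $x$-odd roots exist. If $\Psi\subseteq\Phi$ contains all of them, and $r_\theta\Psi\subseteq\Psi$ for every $\theta\in\Psi$, then $\Psi=\Phi$.
\end{lem}

\begin{proof}
Only the finitely many $\la x\ra$-orbits that meet $D(x)$ can meet $D(x^k)$. An orbit of roots that are not $x$-odd is either finite or has almost all of its members of the same sign. Hence there is a constant $c$ such that every $D(x^k)$ contains at most $c$ roots that are not $x$-odd. Since $x$ has infinite order, $|D(x^k)|\to\infty$, so there is an $x$-odd root $\alpha$. Let $m$ be given by Lemma~\ref{lem:key}.

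For large $k$, the set $D(x^k)$ contains at least $c+2$ roots from $\la x^m\ra\alpha$, and no two of these are opposite because the orbit is infinite. Take a reduced word $x^k=s_1\cdots s_l$ with roots $\theta_i$ as in (F1). Deleting the indices $i$ for which $\theta_i$ is not $x$-odd cuts $\{1,\dots,l\}$ into at most $c+1$ intervals. So there is an interval $[a,b]$ such that $\theta_a,\dots,\theta_b$ are all $x$-odd and include, up to sign, two distinct roots from $\la x^m\ra\alpha$.

Put $w=s_1\cdots s_{a-1}$ and $I=\{s_a,\dots,s_b\}$. These two roots lie in $wV_I$, hence so does their difference, and Lemma~\ref{lem:key}(a) gives $I=S$. For $a\leq i\leq b$ we have
\[
w\alpha_{s_i}=(ws_{i-1}w^{-1})\cdots(ws_aw^{-1})\,\theta_i ,
\]
so $w\alpha_{s_i}\in\Psi$ by induction on $i$. Thus $\Psi$ contains $w\alpha_s$ and is invariant under $wsw^{-1}$ for every $s\in S$. It follows that $\Psi=\Phi$.
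\end{proof}

\section{Conjugacy separability in Coxeter groups}

If $N\lhd W$ has finite index, then the set $N\backslash\Phi$ of $N$-orbits is finite. The group $\wh W$ acts continuously on $\wh\Phi=\varprojlim_N N\backslash\Phi$. It also acts $\cO$-linearly on $\wh L$, preserving the $\wh\cO$-valued extension of the form. The inclusion $\Phi\subset L$ induces a continuous equivariant map $\wh\Phi\to\wh L$. In particular $\Phi$ embeds in $\wh\Phi$, and inner products of elements of $\wh\Phi$ are defined. The word ``root'' will always refer to an element of $\Phi$. Passing to each $W/N$, one sees that
\begin{equation}\label{eq:refl}
\gamma r_\theta\gamma^{-1}=r_{\gamma\theta}\quad\text{whenever $\gamma\in\wh W$ and $\theta,\gamma\theta\in\Phi$.}
\end{equation}

\begin{lem}\label{lem:parity}
Suppose that $\gamma x\gamma^{-1}=y$, where $x,y\in W$ and $\gamma\in\wh W$. For every $x$-odd root $\alpha$ there are a $y$-odd root $\beta\in W\alpha$ and $\mu\in\wh\Z$ such that $\gamma\alpha=y^\mu\beta$.
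\end{lem}

\begin{proof}
Let $X=\{x^\mu\alpha\mid\mu\in\wh\Z\}$ and $Y=\gamma X=\{y^\mu\gamma\alpha\mid\mu\in\wh\Z\}$. These are infinite closed subsets of $\wh\Phi$. Lemma~\ref{lem:int}, applied to $L$, gives $X\cap\Phi=\la x\ra\alpha$. So $|D(x)\cap X|$ is odd by \eqref{eq:odd}.

Choose $N$ so small that, with bars denoting images in $N\backslash\Phi$, no root of $D(x)\setminus X$ maps into $\bar X$ and no root of $D(y)\setminus Y$ maps into $\bar Y$. Let $E$ be the $\F_2$-vector space with basis $N\backslash\Phi$, and put $e(w)=\sum_{\theta\in D(w)}\bar\theta\in E$. Since $D(ww')=D(w)\mathbin{\triangle}wD(w')$, the map $w\mapsto(e(w),wN)$ is a homomorphism to the finite group $E\rtimes W/N$. Let $g\in W$ have the same image in this group as $\gamma$. The equality $\gamma x=y\gamma$ gives
\[
e(g)+g\,e(x)=e(y)+y\,e(g).
\]
Add up the coefficients of both sides over the $y$-invariant set $\bar Y=g\bar X$. The contributions of $e(g)$ and $y\,e(g)$ cancel, leaving
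\[
|D(y)\cap Y|\equiv|D(x)\cap X|\equiv1\pmod2 .
\]

In particular $Y$ contains a root $\beta$, and then $Y=\{y^\mu\beta\mid\mu\in\wh\Z\}$. As $Y$ is infinite, so is $\la y\ra\beta$. Lemma~\ref{lem:int} gives $Y\cap\Phi=\la y\ra\beta$, so $\beta$ is $y$-odd by \eqref{eq:odd}. Finally $\gamma\alpha=y^\mu\beta$ for some $\mu$, and projecting to $W\backslash\Phi$ shows that $\beta\in W\alpha$.
\end{proof}

\begin{prop}\label{prop:ess}
Let $W$ be indefinite, and let $x,y\in W$ be essential elements that are conjugate in $\wh W$. Then $y=\delta(w^{-1}xw)\delta^{-1}$ for some $w\in W$ and some $\delta\in\wh W$ with $\delta S\delta^{-1}=S$.
\end{prop}

\begin{proof}
Let $\gamma x\gamma^{-1}=y$, and fix an $x$-odd root $\alpha$ (Lemma~\ref{lem:gen}). By Lemma~\ref{lem:parity}, after multiplying $\gamma$ on the left by a profinite power of $y$, we may assume that $\beta=\gamma\alpha$ is a $y$-odd root. Then $\gamma x^k\alpha=y^k\beta$ for all $k\in\Z$.

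We first show that $\gamma\Phi=\Phi$. Let $\alpha'$ be any $x$-odd root, and write $\gamma\alpha'=y^\mu\beta'$ with $\beta'$ a $y$-odd root. Let $L_0\leq L$ be the subgroup generated by $\la y\ra\beta$. The element $y$ acts on the finitely generated abelian group $M=\Hom_\Z(L_0,\cO)$, whose completion is $\Hom_\Z(L_0,\wh\cO)$. Consider $\varphi=\la\beta',\cdot\,\ra\in M$. By Lemma~\ref{lem:key}(b), applied to $y$ and $\beta$, there is $u\in L_0$ such that $(y^k\varphi)(u)=\la y^k\beta',u\ra$ has one strict sign for $k\gg0$ and the other for $k\ll0$. So $\varphi$ has infinite $\la y\ra$-orbit. On the other hand, for all $k\in\Z$,
\[
(y^\mu\varphi)(y^k\beta)=\la y^\mu\beta',y^k\beta\ra=\la\gamma\alpha',\gamma x^k\alpha\ra=\la\alpha',x^k\alpha\ra\in\cO,
\]
so $y^\mu\varphi\in M$. By Lemma~\ref{lem:int}, $\mu$ is an integer, and hence $\gamma\alpha'$ is a root.

Thus $\Psi=\{\theta\in\Phi\mid\gamma\theta\in\Phi\}$ contains all $x$-odd roots. By \eqref{eq:refl} it is invariant under $r_\theta$ for each $\theta\in\Psi$, so $\Psi=\Phi$ by Lemma~\ref{lem:gen}. The same argument applies to $\gamma^{-1}$, with the pairs $(x,\alpha)$ and $(y,\beta)$ interchanged. Therefore $\gamma\Phi=\Phi$.

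It follows that $\gamma$ restricts to an $\cO$-linear automorphism of $L$. This extends to an isometry $g$ of $V$ that agrees with $\gamma$ on $\Phi$. Choose $k$ so that both $u=\alpha-x^k\alpha$ and $gu=\beta-y^k\beta$ satisfy Lemma~\ref{lem:key}(b). Since $\la gu,g\theta\ra=\la u,\theta\ra$, there is a sign $\varepsilon=\pm1$ such that $\varepsilon g\theta\in\Phi^+$ for almost all $\theta\in\Phi^+$. So the functional $v\mapsto\hgt(\varepsilon gv)$ lies in the Tits cone, and hence there is $w\in W$ with $\varepsilon gw\Phi^+\subseteq\Phi^+$. Equality holds, as $\varepsilon gw$ is linear and permutes $\Phi$. Consequently $\varepsilon gw$ permutes the extreme rays of the cone spanned by $\Phi^+$, and so it permutes the simple roots. By \eqref{eq:refl}, the element $\delta=\gamma w$ satisfies $\delta S\delta^{-1}=S$, and clearly $y=\delta(w^{-1}xw)\delta^{-1}$.
\end{proof}

Now let $W$ be even. For each $I\subseteq S$ there is a retraction $\rho_I\colon W\to W_I$ that fixes $I$ and kills $S\setminus I$. The retractions $\rho_{\{s\}}$ onto groups of order $2$ show that distinct elements of $S$ are not conjugate in $\wh W$.

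\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on the rank, the trivial group being the base case. A reducible $W$ is the direct product of two even Coxeter groups of smaller rank, and conjugacy separability passes to direct products. So, by (F4) and Theorem~\ref{thm:poly}, we may assume that $W$ is indefinite. Let $x,y\in W$ be conjugate in $\wh W$.

Suppose first that one of them, say $x$, is essential. We claim that $y$ is essential too. Assume that, after conjugation, $y\in W_I$, and put $\Psi=\bigcup_{s\in I}W\alpha_s$. By (F1) we have $D(y)\subseteq\Psi$, so $\Psi$ contains all $y$-odd roots by \eqref{eq:odd}. By Lemma~\ref{lem:parity} it contains all $x$-odd roots, and Lemma~\ref{lem:gen} gives $\Psi=\Phi$. Thus every generator is conjugate to an element of $I$. This forces $I=S$ and proves the claim. Now take $w$ and $\delta$ as in Proposition~\ref{prop:ess}. Since distinct generators are not conjugate in $\wh W$, the element $\delta$ centralises $S$, and hence $W$. So $y=w^{-1}xw$ in $\wh W$, and therefore in $W$ by residual finiteness.

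Suppose next that neither element is essential. After conjugating, $x\in W_I$ and $y\in W_J$ with $I,J\subsetneq S$. Applying $\rho_I$, we see that $x$ and $\rho_I(y)$ are conjugate in every finite quotient of $W_I$, and so in $W_I$ by induction. As $\rho_I(y)\in W_{I\cap J}$, we may therefore assume that both $x$ and $y$ lie in $W_J$. Applying $\rho_J$ and the induction hypothesis once more, we conclude that $x$ and $y$ are conjugate.
\end{proof}

\end{document}
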